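# Unicity and Commutativity of Tensor Products of Categorical Spectra

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper studies the multiplicative structures on the category of *categorical spectra* [Stf],
$$\mathsf{CatSp}=\lim\big(\cdots\xrightarrow{\Omega}\infty\mathsf{Cat}_*\xrightarrow{\Omega}\infty\mathsf{Cat}_*\big),$$
where $\Omega$ takes the endomorphisms of the basepoint. Put $\mathbb F=\Sigma^\infty_+(*)$. We call the shifts $\mathbb F[n]=\Sigma^n\mathbb F$ the *spheres*.

The smash product of ordinary spectra has three properties at once. It is determined by its unit ([HA, §4.8.2]; see also [Shi]), it is commutative, and it makes every sphere invertible. The main theorem of Masuda [Mas, Theorem A] produces a biclosed monoidal structure $\otimes$ on $\mathsf{CatSp}$ with the third property. That structure is only $\mathbb E_1$, and its uniqueness is relative to a chosen bimodule structure over the Gray tensor product. The Gray action is also part of the input in Heine's treatment [Hei].

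Masuda notes that $\mathsf{CatSp}$ is not idempotent in $\mathsf{Pr}^{\mathsf L}$, so the classical uniqueness argument is unavailable. He also asks whether a reasonably nondestructive localization has a commutative, or at least $\mathbb E_2$, product [Mas, §4.2]. We determine which of the three properties can be combined.

### Unicity of the tensor product

Our first result removes the Gray tensor product from the hypotheses of Masuda's uniqueness statement.

**Theorem A.** *Let $\odot$ be any biclosed monoidal structure on $\mathsf{CatSp}$ with unit $\mathbb F$, for which $\mathbb F[1]$ is invertible. Then some duality involution promotes, in a contractible space of ways, to a monoidal equivalence $(\mathsf{CatSp},\odot)\simeq(\mathsf{CatSp},\otimes)$. If $\mathbb F[1]\odot-\simeq\Sigma$ as plain functors, one may take the identity.*

### A commutative tensor product

The invertibility hypothesis cannot be dropped. Without it there is even a commutative product, and no object of $\mathsf{CatSp}$ has to be discarded to obtain it.

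**Theorem B.** *The category $\mathsf{CatSp}$ has a closed symmetric monoidal structure $\circledast$ with unit $\mathbb F$ such that:*

1. *$\Sigma^\infty_+\colon(\infty\mathsf{Cat},\times)\to(\mathsf{CatSp},\circledast)$ is symmetric monoidal, and $\circledast$ is the smash product on spectra.*
2. *For every biclosed monoidal structure $\odot$ with unit $\mathbb F$, the natural maps $X\odot Y\to X\circledast Y$ that are equivalences for $X=Y=\mathbb F$ form a contractible space.*

On connective objects this product is formal [GGN]. The content is its extension to cells of negative dimension. It belongs to a family of quotients of $\otimes$. Another member of the family shows that monoidality of $\Sigma^\infty_+$ for the Gray product does not characterize $\otimes$ (Example 4.5).

### Commutativity versus suspension

A sign prevents a braided product from inverting $\mathbb F[1]$. One could still hope to invert $\mathbb F[2]$, since there is an $\mathbb E_2$-map $2\mathbb Z\to\operatorname{Pic}(\mathsf{Sp})$ [Rot]. This is impossible too.

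**Theorem C.** *For a biclosed $\mathbb E_2$-monoidal structure on $\mathsf{CatSp}$, with arbitrary unit, no shift $\Sigma^p$ with $p\ne0$ is given by tensoring with an object. If the unit is $\mathbb F$, it is the only invertible object.*

For a biclosed structure with unit $\mathbb F$, the invertible objects are the $\mathbb F[n]$ with $n\in p\mathbb Z$, for a unique $p\ge0$ (Lemma 2.4). Call $p$ the *period*. The three theorems and Example 4.5 settle existence in every case:

| Period | $\mathbb E_1$-structures | $\mathbb E_k$-structures, $2\le k\le\infty$ |
|---|---|---|
| $p=1$ | only $\otimes$, up to duality | none |
| $p\ge2$ | exist | none |
| $p=0$ | exist | exist |

We do not classify the structures of period $p\neq1$. We also do not know whether the unit of an arbitrary biclosed structure must be a sphere.

### Notations and terminologies

We follow [Mas]. Thus "$n$-category" means $(\infty,n)$-category, $C_n$ and $\Box^n$ are the globes and the lax cubes, and $\sigma$ is the unreduced suspension. We abbreviate $\mathcal C=\mathsf{CatSp}$ and $\mathbb FA=\Sigma^\infty_+A$, and write $|A|$ for the groupoidification. A functor $\mathcal C^n\to\mathcal C$ is *multilinear* if it preserves colimits in each variable.

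## 2. Preliminaries on categorical spectra

### 2.1. Recollections

We use the following known facts.

**(R1)** [Mas, Chapter 3]. The category $\mathcal C$ is semiadditive. It is the colimit in $\mathsf{Pr}^{\mathsf L}$ of the shifts $\Sigma^{-k}\mathcal C^{\rm cn}$ of $\mathcal C^{\rm cn}\simeq\mathsf{CMon}(\infty\mathsf{Cat})$. One has $\Omega^\infty\mathbb FA=\coprod_nA^n_{h\Sigma_n}$, and $\operatorname{Map}(\mathbb F[m],\mathbb F[n])$ is $\mathsf{Fin}^\simeq$ for $m=n$ and contractible otherwise.

An object $X$ is connective if and only if $\operatorname{Map}(\mathbb F[n],X)$ is connected for all $n<0$. It is zero if this holds for all $n$. The maximal $n$-categorical subobject $X^{\le n}\subset X$ is computed levelwise in high levels.

**(R2)** [Mas, Theorem A and §4.3]. The functor $A\mapsto\mathbb FA$ is monoidal from the Gray product to $\otimes$. Tensoring with $\mathbb F[k]$ on the left is $\Sigma^k$, and so is tensoring on the right when $k$ is even. The product $\otimes$ adds categorical levels, and $(X\otimes Y)^{\rm op}\simeq Y^{\rm op}\otimes X^{\rm op}$.

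**(R3)** [Mas, §§2.3, 2.5, 3.3]. The autoequivalences of $\infty\mathsf{Cat}$ are the dualities $D_\tau$, which reverse the cells in the dimensions where $\tau=1$. Each $\tau\colon\mathbb Z\to\mathbb Z/2$ likewise gives an involution $D_\tau$ of $\mathcal C$ that fixes the spheres. There are natural pushout formulas
$$\sigma A\simeq(\Box^1\otimes A)\amalg_{\partial\Box^1\otimes A}\partial\Box^1,\tag{1}$$
$$\sigma A\otimes\Box^1\simeq\sigma(A\otimes\Box^1)\amalg_{\sigma A\sqcup\sigma A}\big((\sigma A\vee\Box^1)\sqcup(\Box^1\vee\sigma A)\big).\tag{2}$$

**(R4)** [Stn], [Cam, Theorems B and C], [Mas, Appendix A]. Cubes, their boundaries, and Gray products of globes are strong Steiner categories. Such a category $A$ is gaunt, and it is built in $\infty\mathsf{Cat}$ by attaching its atoms. Functors between such categories are determined by their effect on Steiner's chain complexes. By the cell decomposition, these complexes are naturally
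$$\lambda_mA=H_m(|A^{\le m}|,|A^{\le m-1}|).$$
Both $\Theta$ and the cubes are dense in $\infty\mathsf{Cat}$, and cubes have no nontrivial automorphisms.

**(R5)** [Mas, §§3.4, 4.3], [Zah]. The inclusion $\mathsf{Sp}\subset\mathcal C$ has a left adjoint $X^{\rm gp}=\mathbb S\otimes X$ and a right adjoint $X^\times$. The group $\pi_nX^\times$ consists of the invertible elements of $\pi_0\operatorname{Map}(\mathbb F[n],X)$. We call $X$ *sharp* if $X^\times=0$. For example, $\mathbb FA$ is sharp.

The ordinary loop object $0\times_X0$ is $\Sigma^{-1}X^\times$, so $0\amalg_X0\simeq\Sigma X^{\rm gp}$. Hence $(-)^{\rm gp}$ is the stabilization $\mathcal C\to\mathsf{Sp}\otimes\mathcal C$. Moreover, every colimit-preserving endofunctor of $\mathcal C$ preserves spectra and commutes with $(-)^{\rm gp}$.

It follows that a biclosed $\mathbb E_k$-structure on $\mathcal C$ induces one on $\mathsf{Sp}$. Its product has the form $X\otimes K\otimes Y$, so its unit is smash-invertible. Thus a shift of $(-)^{\rm gp}$ is an $\mathbb E_k$-monoidal functor
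$$\gamma\colon\mathcal C\to(\mathsf{Sp},\otimes).$$
No shift is needed when the unit is $\mathbb F$.

### 2.2. Rigidity

The following recognition criterion is the equifibered condition of [BaSt].

**Lemma 2.1.** *The functor $A\mapsto(\mathbb FA\to\mathbb F)$ is a full embedding $\infty\mathsf{Cat}\subset\mathcal C_{/\mathbb F}$ that preserves colimits and finite products. Its image consists of the connective $X\to\mathbb F$ for which addition induces an equivalence $X\oplus X\to X\times_{\mathbb F}(\mathbb F\oplus\mathbb F)$.*

*Proof.* By (R1), a pullback of connective objects over $\mathbb F$ is connective. It can therefore be computed on the fibers $X_S$ of $\Omega^\infty X\to\mathsf{Fin}^\simeq$. The right adjoint of our functor is $X\mapsto X_{\{*\}}$, and $(\mathbb FA)_S=A^S$. This gives the first assertion.

The last condition says that $X_S\times X_T\to X_{S\sqcup T}$ is always an equivalence. This is equivalent to $X_S\simeq X_{\{*\}}^S$, which is the invertibility of the counit. ∎

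The next lemma is a stable form of the rigidity used in [Mas, §4.1].

**Lemma 2.2.**

1. *Let $B\colon\mathcal C^n\to\mathcal C$ be multilinear. Suppose that for each even $k\ge0$ it is naturally equivalent to the $n$-fold $\otimes$ on the tuples $(\Sigma^{-k}\mathbb FA_r)_r$, where the $A_r$ range over cubes. Then the space of equivalences between these two functors is contractible.*
2. *The natural endomorphisms of $\mathrm{id}_{\mathcal C}$ that are equivalences on $\mathbb F$ form a contractible space. In particular $\operatorname{Aut}(\mathrm{id}_{\mathcal C})\simeq*$.*

*Proof.* By (R1) and semiadditivity, a space of natural maps between multilinear functors is the limit over $k$ of the corresponding spaces on the tuples $(\Sigma^{-k}\mathbb FA_r)_r$. Here the $A_r$ may range over any dense subcategory.

(1) It suffices to show that the functor $\mathbb F(A_1\otimes\cdots\otimes A_n)$ on tuples of cubes has a contractible automorphism space. Its value at the terminal tuple is $\mathbb F$, and $\operatorname{Aut}(\mathbb F)\simeq*$. So automorphisms may be computed in $\mathcal C_{/\mathbb F}$. Now use Lemma 2.1 and (R4).

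(2) Such an endomorphism is the identity on $\mathbb S$, hence on spectra, hence has degree one on every sphere. As in (1), we reduce to natural endomorphisms of $\mathrm{id}_\Theta$. These are trivial, because an endomorphism of a globe that fixes its boundary is the identity. ∎

**Remark 2.3.** A biclosed monoidal structure is an operad map into the endomorphism operad of $\mathcal C\in\mathsf{Pr}^{\mathsf L}$. Suppose we choose one contractible component of this operad in each arity, including the identity and closed under composition. These components form a terminal nonsymmetric operad. Hence the monoidal structures whose iterated products lie in them form a contractible space. If the components are also stable under permutations, the same holds for symmetric monoidal structures.

**Lemma 2.4.** *An autoequivalence $\alpha$ of $\mathcal C$ with $\alpha\mathbb S\simeq\mathbb S$ is a duality $D_\tau$. Consequently, for a biclosed structure with unit $\mathbb F$, every invertible object is a sphere.*

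*Proof.* The object $\alpha\mathbb F[n]$ is sharp, with group completion $\mathbb S[n]$. Apply (R1) first to $\alpha\mathbb F[n]$ and then to $\alpha^{-1}\mathbb F[m]$, to find non-null maps
$$\alpha\mathbb F[n']\xrightarrow{a}\mathbb F[m]\xrightarrow{b}\alpha\mathbb F[n].$$
The map $a$ sends some $m$-cell to a positive multiple of the generator. So $ba$ is non-null, by sharpness. Thus $n'=n$ and $ba$ has positive degree, and group completion gives $m=n$. It follows that a positive multiple of $\mathrm{id}_{\mathbb F[n]}$ factors through $\alpha\mathbb F[n]$.

For $n<0$ and $\theta\in\Theta$, every map $\mathbb F[n]\to\alpha\mathbb F\theta$ therefore has a null multiple, and so is null by sharpness. Hence $\alpha\mathbb F\theta$ is connective. In the same way $Y=\alpha^{-1}\mathbb F$ is connective.

Write $Y$ as a sifted colimit of finite sums of objects $\mathbb F\theta$, and apply $\alpha$. Sifted colimits in $\mathcal C^{\rm cn}$ are computed in $\infty\mathsf{Cat}$, where every object of a colimit comes from one of the terms. So $\mathrm{id}_Y$ factors through one of the finite sums. Since $\pi_0\operatorname{End}(Y)=\mathbb N$, it factors through a single $\mathbb F\theta$. Inserting a constant endofunctor of $\theta$ does not change the degree, as $|\theta|\simeq*$. Thus $Y$ is a nonzero retract of $\mathbb F$, and $Y\simeq\mathbb F$.

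Applying this to $\Sigma^{-n}\alpha\Sigma^n$ shows that $\alpha$ fixes every sphere. By (R1), Lemma 2.1 and (R3), there are natural equivalences $\alpha\Sigma^{-k}\mathbb FA\simeq\Sigma^{-k}\mathbb F(D_{\tau_k}A)$. The object $\Sigma\mathbb FA$ is naturally the cofiber of $\mathbb F\sigma\emptyset\to\mathbb F\sigma A$, so $\tau_k(i)=\tau_{k+1}(i+1)$. The $\tau_k$ thus assemble to one function $\tau$, and $D_\tau\alpha\simeq\mathrm{id}$ by Lemma 2.2(1).

For the last assertion, tensoring with an invertible object fixes $\mathbb S$ after a shift. Evaluate at $\mathbb F$. ∎

## 3. Unicity of the tensor product

In this section we prove Theorem A. Masuda derives the Koszul sign rule and the absoluteness of directed pushouts from the combinatorics of cubes. We go in the opposite direction.

Let $\odot$ be as in Theorem A. By Lemma 2.4, $\mathbb F[1]\odot-\simeq\Sigma D_\tau$ for some $\tau$. Choose $\rho$ with $\rho(i+1)+\rho(i)=\tau(i)$, and transport $\odot$ along $D_\rho$. We may then assume throughout this section that
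$$\mathbb F[1]\odot-\simeq\Sigma.\tag{3}$$
The slice $\mathcal C_{/\mathbb F}$ is monoidal under $\odot$, with terminal unit. We regard $\infty$-categories as objects of this slice. By Lemma 2.1, the two projections give a natural map
$$A\odot B\to A\times B.\tag{4}$$

### 3.1. The Koszul sign rule

Put $\delta X=\mathbb F[1]\odot X\odot\mathbb F[-1]$. This is a duality involution by Lemma 2.4. So there is an equivalence $u\colon\delta\mathbb F\Box^1\simeq\mathbb F\Box^1$ that either preserves or exchanges the two vertices.

**Lemma 3.1.** *The equivalence $u$ exchanges the vertices.*

*Proof.* Let $e\colon\mathbb F[1]\odot\mathbb F[-1]\simeq\mathbb F$ be the unique equivalence. Swapping the first two factors in $\mathsf{Sp}$ and applying $\gamma e$ gives a natural equivalence $c_X\colon\gamma\delta X\simeq\gamma X$. It satisfies $c_{\mathbb F}=\gamma e$ and $c_{\mathbb F[1]}=-\gamma(\mathrm{id}\odot e)$.

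Consider the cofiber sequence $\mathbb F\oplus\mathbb F\to\mathbb F\Box^1\to\mathbb F[1]$. The first homology of its last term injects into the zeroth homology of its first term. If $u$ preserved the vertices, then $\gamma u$ and $c$ would agree on the first term, and hence on the homology of the last. But $u$ would induce the unique equivalence $\delta\mathbb F[1]\simeq\mathbb F[1]$, which is $\mathrm{id}\odot e$. This is a contradiction. ∎

### 3.2. Directed pushouts are absolute

Let $J=(1\leftarrow0\to2)$, and define $R\colon\operatorname{Fun}(J,\mathcal C)\to\mathcal C$ by
$$R(X\leftarrow Y\to Z)=X\amalg_Y(\mathbb F\Box^1\odot Y)\amalg_YZ.$$

**Proposition 3.2.** *The functor $R$ preserves limits.*

For $\otimes$ this is proved in [Mas, §5.2], and we use the same dual weight. The new point is that the cartesian product suffices to construct the counit.

*Proof.* Let $V_1$ and $V_2$ be the interval $0\to1$, pointed at $1$ and at $0$ respectively. Let $V_0=S^0$ map to each by picking out the other vertex. We show that $\Lambda X=\mathbb F[-1]\odot\Sigma^\infty V\odot X$ is left adjoint to $R$.

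Both functors are maps of right $(\mathcal C,\odot)$-modules in $\mathsf{Pr}^{\mathsf L}$. The module $\operatorname{Fun}(J,\mathcal C)$ is free on the $J^{\rm op}$-diagram of the objects $y_i=\mathbb FJ(i,-)$. So linear natural transformations can be defined and tested on $\mathbb F$ and on this diagram. We have $Ry_i=\mathbb FW_i$, where $W_0=\Box^1$, $W_1=\{0\}$ and $W_2=\{1\}$.

*The counit.* By (4), it suffices to give natural pointed functors
$$V_j\wedge(W_i)_+\to\mathrm B\mathbb N\wedge J(i,j)_+,$$
where $\wedge$ is the cartesian smash product. Let $q\colon\Box^1\to\mathrm B\mathbb N$ be the generator. For $i=0$ and $j=0,1,2$ take $q$, $q\circ\max$ and $q\circ\min$ respectively. Their restrictions to $W_i$ are trivial whenever $J(i,j)=\emptyset$. The targets are gaunt, so there is no further coherence to supply.

*The unit.* We have
$$\mathbb F[1]\odot R\Lambda\mathbb F\simeq\Sigma^\infty V_1\amalg_{\mathbb F}\delta\mathbb F\Box^1\amalg_{\mathbb F}\Sigma^\infty V_2.$$
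By Lemma 3.1, this is $\Sigma^\infty$ of the free category on a directed triangle $*\to1\to0\to*$. Going once around the triangle defines $\mathbb F\to R\Lambda\mathbb F$.

*The triangle composites.* It is enough to show that both are invertible. Consider $R\to R\Lambda R\to R$ at $y_1$ and $y_2$, and $\Lambda\mathbb F\to\Lambda R\Lambda\mathbb F\to\Lambda\mathbb F$ at $0\in J$. Up to tensoring with spheres, each of these three maps goes around the triangle and then collapses two of its edges. So each is an equivalence.

The remaining components are, up to a shift, endomorphisms of $\mathbb F\Box^1$, $\Sigma^\infty V_1$ and $\Sigma^\infty V_2$ that fix both vertices of the generating arrow. In each case the space of arrows between those vertices is contractible. For $\Sigma^\infty V_2$ and $\Sigma^\infty V_1$ this holds because the underlying categories are finite sets with injections and its opposite [Mas, §5.1]. So these endomorphisms are identities. ∎

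For $B\in\mathcal C_{/\mathbb F}$, put $\sigma^\odot B=R(\mathbb F\leftarrow B\to\mathbb F)$.

**Corollary 3.3.** *There is a natural equivalence $\sigma^\odot\simeq\sigma^\otimes$ under $\partial\Box^1$. In particular, $\sigma^\odot A\simeq\sigma A$ for every $\infty$-category $A$.*

*Proof.* The span $(\mathbb F\leftarrow B\to\mathbb F)$ is the pullback of $(\mathbb F\leftarrow\mathbb F\to\mathbb F)$ and $(0\leftarrow B\to0)$ over $(0\leftarrow\mathbb F\to0)$. Proposition 3.2 and (3) give
$$\sigma^\odot B\simeq\mathbb F\Box^1\times_{\mathbb F[1]}\Sigma B,$$
which does not depend on $\odot$. The case $B=0$ identifies the vertices. Now apply (1). ∎

We write $\sigma$ for this endofunctor of $\mathcal C_{/\mathbb F}$. It preserves pushouts.

### 3.3. Recovering the cubes

The next lemma is the classical folding argument for double categories with connections [BS]. See [Rui] for companions in double Segal spaces.

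**Lemma 3.4.** *Let $F(A)$ be the union of $\sigma A\odot\partial\Box^1$ and $\partial\Box^1\odot\Box^1$ along their four vertices. Naturally in the $\infty$-category $A$,*
$$\sigma A\odot\Box^1\simeq F(A)\amalg_{\sigma(A\odot\partial\Box^1)}\sigma(A\odot\Box^1).$$

*Proof.* Fix $Z\in\mathcal C_{/\mathbb F}$. The $m$-fold wedges $\sigma_mA$ of $\sigma A$ form a cosimplicial object, using the diagonal of $A$. Then $\operatorname{Map}(\sigma_mA\odot[n],Z)$ is a double Segal space. Its horizontal arrows are the morphisms of $Z_{\{*\}}$, and its vertical arrows are $A$-indexed families of parallel morphisms. Write $\operatorname{Sq}(t,l,r,b)$ for the space of squares with given top, left, right and bottom.

By (4), commutative squares in $Z_{\{*\}}$ define squares of this double Segal space, compatibly with both compositions. In particular, a horizontal arrow $t$ gives squares
$$t\min\in\operatorname{Sq}(1,1,t,t),\qquad t\max\in\operatorname{Sq}(t,t,1,1),$$
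whose horizontal and vertical composites are identities.

Pasting $t\min$ on top defines a map $\operatorname{Sq}(t,l,r,b)\to\operatorname{Sq}(1,l,rt,b)$. In the other direction, paste on the right the vertical composite of $t\max$ with the identity square of $r$. By interchange and the two identities above, both round trips are equivalences. In the same way, pasting $b\max$ at the bottom is an equivalence. Hence
$$\operatorname{Sq}(t,l,r,b)\simeq\operatorname{Sq}(1,bl,rt,1),$$
naturally in $A$, in $Z$ and in the boundary.

Boundaries are corepresented by $F(A)$. Squares with identity top and bottom are corepresented by $\sigma A\odot\Box^1$ with those two edges collapsed. By Corollary 3.3 and associativity, this quotient is $\sigma(A\odot\Box^1)$. ∎

**Lemma 3.5.** *Let $c$ be the top basis element of $\lambda\Box^n$. The atom of $c$ is the only $n$-cell of $\Box^n$ with top entry $c$.*

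*Proof.* In Steiner's description, a cell is a table of nonnegative chains $x_r^\pm$, with $\partial x_{r+1}^\pm=x_r^+-x_r^-$ and with $x_0^\pm$ single vertices. For $S\subset\{1,\dots,n\}$, let $m_S$ count the faces in $x^-_{|S|}$ whose set of free directions is $S$, with multiplicity.

Project to $\Box^S$. For each $s\in S$, the negative boundary of its top element contains a face with free directions $S\setminus\{s\}$. Hence $m_{S\setminus\{s\}}\ge m_S$. Since $m_\emptyset=m_{\{1,\dots,n\}}=1$, all $m_S$ equal $1$. Thus $x_r^-$ has $\binom nr$ terms, and this applies to the atom as well.

Suppose $x$ agrees with the atom in degree $r+1$. Then $x_r^+$ and $x_r^-$ exceed the entries of the atom by a common nonnegative chain. The count shows that this chain is zero, and we conclude by downward induction. ∎

**Proposition 3.6.** *The bifunctors $\odot$ and $\otimes$ are naturally equivalent on cubes.*

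*Proof.* Write $\iota_n\colon\partial C_n\to C_n$ for the boundary inclusions and $\hat\odot$ for the pushout-product. By Lemma 3.4, $(\sigma f)\mathbin{\hat\odot}\iota_1$ is a cobase change of $\sigma(f\mathbin{\hat\odot}\iota_1)$ for every functor $f$. Inductively, $\iota_n\mathbin{\hat\odot}\iota_1$ is a cobase change of $\iota_{n+1}$. Therefore $Q^n=(\Box^1)^{\odot n}$ is obtained from the colimit $\partial Q^n$ of its proper faces by attaching one $n$-cell.

*Orientations.* The cofiber of $\partial Q^n\to Q^n$ in $\mathcal C$ is $\mathbb F[1]^{\odot n}$. The equivalence $\mathbb F[1]\odot X\simeq\mathbb F[1]\otimes X$ from (3) induces a natural automorphism of $\mathbb S[1]\otimes X^{\rm gp}$. This is the identity, since it is so for $X=\mathbb F$. So the unique equivalence $\mathbb F[1]^{\odot n}\simeq\mathbb F[1]^{\otimes n}$ induces the identity of $\mathbb S[1]^{\otimes n}$. In other words:

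$(*)$ The relative homology class of the attached cell is the $n$-th cross power of the generator of $H_1(|\Box^1|,\partial\Box^1)$, multiplied by the same sign for $\odot$ as for $\otimes$.

*Objects.* We construct isomorphisms $Q^n\cong\Box^n$ compatible with the face maps. The cases $n\le1$ are trivial. By induction and (R4), $\partial Q^n\simeq\partial\Box^n$. By Lemma 2.1, the attaching map is a functor $g\colon\partial C_n\to\partial\Box^n$.

For both products, the boundary of the cross power is computed from the constant diagram $\mathbb S$ on the poset of faces. So $(*)$ shows that $g$ has homology class $\partial c$. Adding the top entry $c$ to the table of $g$ therefore gives a cell of $\Box^n$. By Lemma 3.5, $g$ is the boundary of the atom. Hence $Q^n\cong\Box^n$.

*Morphisms.* Since cubes generate under colimits, $\odot$ now preserves $\infty\mathsf{Cat}$ and adds categorical levels. Monoidality of $\gamma$ gives cross products
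$$\lambda_aA\otimes\lambda_bB\to\lambda_{a+b}(A\odot B),$$
natural for all functors between cubes. On pairs of faces they agree with the cross products for $\otimes$, by $(*)$. So the two families of cross products coincide, and they are jointly surjective. Naturality gives $\lambda(f\odot f')=\lambda(f\otimes f')$, and thus $f\odot f'=f\otimes f'$ by (R4). ∎

*Proof of Theorem A.* As $\delta$ is an involution, even spheres commute naturally with all objects under $\odot$. For even $k$ and cubes $A,B$, Proposition 3.6 therefore gives
$$\Sigma^{-k}\mathbb FA\odot\Sigma^{-k}\mathbb FB\simeq\Sigma^{-2k}\mathbb F(A\otimes B).$$
By Lemma 2.2(1), $\odot\simeq\otimes$ as bifunctors on $\mathcal C$. Hence their iterated products lie in the same components of the endomorphism operad. These components are contractible by the same lemma, and Remark 2.3 finishes the proof. ∎

## 4. Quotients of the tensor product

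The product of an $i$-cell and a $j$-cell is an $(i+j)$-cell of $X\otimes Y$. We obtain new monoidal structures by inverting these cells for prescribed pairs $(i,j)$.

### 4.1. Degenerate maps

**Definition 4.1.** Let $i\in\mathbb Z^n$, with sum $|i|$. A map $f\colon X_1\otimes\cdots\otimes X_n\to Z$ is *degenerate at $i$* if its restriction to $X_1^{\le i_1}\otimes\cdots\otimes X_n^{\le i_n}$ factors through $Z^{\le|i|-1}$.

**Lemma 4.2.**

1. *If one variable is a colimit, then $f$ is degenerate at $i$ if and only if its restriction to each term is.*
2. *Group two adjacent variables into one. Then $f$ is degenerate at $(\dots,m,\dots)$ if and only if it is degenerate at every $(\dots,a,b,\dots)$ with $a+b=m$.*
3. *The map $f$ is degenerate at $(i_1,\dots,i_{n-1},j)$ for all $j$ if and only if its adjoint in the last variable is degenerate at $(i_1,\dots,i_{n-1})$. The same holds for the first variable.*

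Part (3) is the familiar pointwise criterion for the invertibility of lax transformations.

*Proof.* (1) Truncate all variables except the $r$-th, and pass to the adjoint $g\colon X_r\to H$. Let $H'\subset H$ be the internal hom formed with $Z^{\le|i|-1}$ in place of $Z$. Degeneracy says that $g$ sends $i_r$-cells into $H'$, and $H^{\le i_r-1}\subset H'$ by (R2).

Define $H''\subset H$ levelwise. Keep all cells of dimension below $i_r$, the $i_r$-cells in $H'$, and all higher cells between these. This collection contains the equivalences and is closed under composition, so it is a subobject. The map $f$ is degenerate exactly when $g$ factors through $H''$. Factoring through a subobject can be tested on the terms of a colimit.

(2) Necessity follows from (R2). For sufficiency, (1) reduces us to shifted suspension spectra of two globes $C,C'$. Whether $C\otimes C'$ lands in $H''$ can be tested on its atoms of the relevant dimension. These are products of cells of $C$ and $C'$.

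(3) Grouping the first $n-1$ truncated variables, we may assume $n=2$. The "if" direction follows from (R2). The objects $X_2$ for which the converse always holds are closed under colimits by (1), and under $\otimes$ by taking adjoints one at a time. They include the even spheres. It therefore remains to treat $X_2=\mathbb F\Box^1$, with $X_1$ a shifted globe.

Let $x$ be the top cell of $C_m$, where $m\ge1$, and let $e$ be the arrow of $\Box^1$. We must show that a functor out of $C_m\otimes\Box^1$ that inverts $x\otimes0$, $x\otimes1$ and $x\otimes e$ factors through $C_{m-1}\otimes\Box^1$.

For $m=1$, this is immediate from (2). For $m>1$, the projection is an epimorphism on each term of (2), so factorization can be tested termwise. On the wedges it follows from the first two conditions. On $\sigma(C_{m-1}\otimes\Box^1)$ it follows by induction.

The statement for the first variable follows by applying $(-)^{\rm op}$. ∎

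For $N\subset\mathbb Z^n$, let $T_N(X_1,\dots,X_n)$ corepresent the maps that are degenerate at every $i\notin N$. It is obtained from $X_1\otimes\cdots\otimes X_n$ by collapsing the top atom of each product of cells with dimensions $i\notin N$. This is a pushout along shifts of the maps $\mathbb FC_s\to\mathbb FC_{s-1}$, which are epimorphisms and have sections. So $T_N$ is an epimorphic quotient of the tensor product. It is multilinear by Lemma 4.2(1).

**Lemma 4.3.** *Substituting $T_M$ into the $r$-th variable of $T_N$ gives the quotient $T_{N\circ_rM}$, where*
$$N\circ_rM=\{(i,j,i'): j\in M,\ (i,|j|,i')\in N\}.$$

*Proof.* We compare the maps $f$ that factor through the two epimorphisms. By Lemma 4.2(3), $f$ descends to the tensor product with $T_M$ in position $r$ exactly when it is degenerate at all $(i,j,i')$ with $j\notin M$.

Degeneracy of the descended map can be tested on $f$, with the middle variables grouped. This follows from Lemma 4.2(1) and the sections above. Now apply Lemma 4.2(2). ∎

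Both lemmas hold in $\infty\mathsf{Cat}$ with the same proofs. There we use nonnegative indices, sets $N$ containing the origin, and the convention $Z^{\le-1}=\emptyset$. The description by $H''$ shows that $A\mapsto\mathbb FA$ commutes with the $T_N$.

### 4.2. A family of monoidal structures

**Proposition 4.4.** *Suppose that $N\subset\mathbb Z^2$ contains both axes and satisfies $N\circ_1N=N\circ_2N$. Then $T_N$ underlies a biclosed monoidal structure with unit $\mathbb F$, and*
$$T_N(\mathbb F[i],\mathbb F[j])\simeq\begin{cases}\mathbb F[i+j]&(i,j)\in N,\\ \mathbb S[i+j]&(i,j)\notin N.\end{cases}$$

The hypothesis says that the indicator function of $N$ is an idempotent $2$-cocycle in the sense of [HLS].

*Proof.* Iterated substitution gives well-defined sets $N^{(n)}\subset\mathbb Z^n$, where $N^{(n)}=\mathbb Z^n$ for $n\le1$. By Lemma 4.3, the maps degenerate outside the $N^{(n)}$ form a suboperad of the nonsymmetric operad $\mathcal C^\otimes$. Its multimorphisms are corepresentable, and the corepresenting multimorphisms are closed under composition.

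This includes the insertion of $\mathbb F$. In such a variable, degeneracy is automatic at nonzero indices, and $N$ contains the axes. So the suboperad is a monoidal category.

For two spheres, degeneracy is automatic away from $(i,j)$. At $(i,j)$ it asks that the generator become invertible. ∎

**Example 4.5.** For $p\ge0$, take $N=\{(i,j):i\in p\mathbb Z\text{ or }j\in p\mathbb Z\}$. Both $N\circ_1N$ and $N\circ_2N$ consist of the triples with at most one entry outside $p\mathbb Z$. The resulting structure has period $p$. For $p=1$ it is $\otimes$. For $p=0$ we denote it by $\circledast$.

One may also take the union of $\mathbb N^2$ with the two axes. Then both composites are the union of $\mathbb N^3$ with the three axes. This structure agrees with $\otimes$ on the objects $\mathbb FA$, because $(\mathbb FA)^{\le i}=0$ for $i<0$. So it makes $\Sigma^\infty_+$ monoidal for the Gray product, although it has period $0$.

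## 5. The commutative tensor product

We prove Theorem B by giving $\circledast$ a universal property that is symmetric in its variables.

### 5.1. Comparison with the cartesian product

Suspension formulas like the one in the next proof are a main tool of [Lou]. Compare also [LR, §4] in dimension two.

**Lemma 5.1.** *The projections induce an equivalence $\mathbb FA\circledast\mathbb FB\simeq\mathbb F(A\times B)$.*

*Proof.* We show that $A\otimes B\to A\times B$ universally inverts the products of two positive-dimensional cells. It suffices to treat globes. The claim is clear when one globe is a point. Assume it for $A,B$, and consider $\sigma A,\sigma B$.

Tensor (2) on the right with $B$ and collapse the ends as in (1). This gives
$$\sigma A\otimes\sigma B\simeq(\sigma A\vee\sigma B)\amalg_{\sigma(A\otimes B)}\sigma(A\otimes\Box^1\otimes B)\amalg_{\sigma(A\otimes B)}(\sigma B\vee\sigma A).$$
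The maps to the wedges come from natural maps $A\otimes B\to A\times B$. These are the canonical ones, because $\mathrm{id}_\Theta$ has no nontrivial endomorphism.

The cells to be inverted are the $\sigma(x\otimes e\otimes y)$, with $e$ the arrow of $\Box^1$. By Lemma 4.3, inverting them replaces the middle term by $\sigma(A\otimes B)$. We are left with the pushout of the two wedges over $\sigma(A\otimes B)$.

By induction, $\sigma(A\otimes B)\to\sigma(A\times B)$ is an epimorphism. So this is also the pushout of the wedges over $\sigma(A\times B)$, which is $\sigma A\times\sigma B$ by [Rez, §4]. ∎

### 5.2. The universal property

Let $L=T_{\{0\}}\colon\mathcal C\to\mathcal C$. This is the reflection onto the subcategory $\mathcal C_0$ of objects whose cells of nonzero dimension are all invertible. The subcategory is closed under colimits by Lemma 4.2(1).

**Lemma 5.2.** *For colimit-preserving $F,G\colon\mathcal C\to\mathcal C$, evaluation is an equivalence $\operatorname{Nat}(F,GL)\simeq\operatorname{Map}(F\mathbb F,G\mathbb F)$.*

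*Proof.* We use a fracture square that also appears in [Zah, Theorem B]. For a spectrum $E$ we have $\mathbb F\Box^1\otimes E\simeq E$. So the cofiber of a map $E\to X$ is a directed pushout, and it preserves limits of such maps by Proposition 3.2. In particular,
$$X\simeq(X/E)\times_{X^{\rm gp}/E}X^{\rm gp}.\tag{5}$$
By (R5), $G$ takes this square to the corresponding square for $GE\to GX$. So $G$ preserves this pullback.

Take $E=X^\times$ and put $\bar X=X/X^\times$. By (5), $X^\times\to X\to\bar X$ is a fiber sequence. Applying $(-)^\times$ shows that $\bar X$ is sharp. Thus $X\mapsto\bar X$ is the reflection onto sharp objects.

Natural maps into a functor precomposed with a reflection may be computed on the reflective subcategory. So we restrict to $\mathcal C_0$. By (5), it suffices to show that evaluation at $\mathbb F$ is an equivalence for maps from $F$ into each of
$$G(X^{\rm gp}),\qquad G\bar X,\qquad G(\bar X^{\rm gp}).$$

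For the first, restrict to $\mathsf{Sp}$. We obtain $\operatorname{Map}(F\mathbb S,G\mathbb S)\simeq\operatorname{Map}(F\mathbb F,G\mathbb S)$.

For the other two, restrict to the sharp objects of $\mathcal C_0$. These are connective and $0$-categorical. So they form a full subcategory of $\mathbb E_\infty$-spaces, containing the finitely generated free ones, and $F$ is left Kan extended from the latter. Finitely generated free $\mathbb E_\infty$-spaces form the free semiadditive category on $\mathbb F$. All our functors preserve finite sums, so the claim follows. ∎

Fix $n\ge2$, and let $A_r\subset\mathbb Z^n$ be the $r$-th axis. The $n$-fold $\circledast$ is $T_n:=T_{A_1\cup\dots\cup A_n}$. By Lemma 4.3,
$$T_{A_r}(X_1,\dots,X_n)\simeq T_n(LX_1,\dots,X_r,\dots,LX_n),\qquad T_{\{0\}}(X_1,\dots,X_n)\simeq T_n(LX_1,\dots,LX_n).\tag{6}$$

**Proposition 5.3.** *On tuples $X_r=\Sigma^{-k_r}\mathbb F\theta_r$, with $k_r\ge0$ and $\theta_r\in\Theta$, the functor $T_n$ is the fiber product of $T_{A_1},\dots,T_{A_n}$ over $T_{\{0\}}$.*

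Before the proof we draw a consequence, which uses the proposition only for the same $n$. Call a multilinear functor *unital* if inserting $\mathbb F$ in all but one variable always gives a functor equivalent to the identity.

**Corollary 5.4.** *For unital $B\colon\mathcal C^n\to\mathcal C$, the natural maps $B\to T_n$ that are equivalences at $(\mathbb F,\dots,\mathbb F)$ form a contractible space.*

*Proof.* Natural maps between multilinear functors can be computed on the tuples of Proposition 5.3, as in Lemma 2.2. Apply Lemma 5.2 to (6), one variable at a time. This shows that $\operatorname{Nat}(B,T_n)$ is the fiber product of $n$ copies of $\operatorname{End}(\mathrm{id}_{\mathcal C})$ over $\operatorname{End}(\mathbb F)$. Now use Lemma 2.2(2). ∎

*Proof of Proposition 5.3.* We first derive a recursion in the first variable. For maps $K_a\to K$ with $1\le a\le m$, form the iterated directed pushout for $\otimes$,
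$$\Pi(K;K_1,\dots,K_m)=K\mathbin{\vec\amalg}_{K_1}K\mathbin{\vec\amalg}_{K_2}\cdots\mathbin{\vec\amalg}_{K_m}K.$$
It preserves limits by Proposition 3.2.

Write $\theta=\sigma\zeta_1\vee\dots\vee\sigma\zeta_m$, and let $Y$ denote the remaining variables. By (1), $\mathbb F\theta\otimes Y\simeq\Pi(Y;(\mathbb F\zeta_a\otimes Y)_a)$. Let $M\subset\mathbb Z\times\mathbb Z^{n-1}$ have slices $M_i\subset\mathbb Z^{n-1}$, and suppose that $M_0\subset M_1$. With $e_1$ the first basis vector, we claim that
$$T_M(\mathbb F\theta,Y)\simeq\Pi\big(T_{M_0}(Y);\,(T_{M-e_1}(\mathbb F\zeta_a,Y))_a\big).\tag{7}$$
The structure maps on the right are induced by $\zeta_a\to*$ and $T_{M_1}\to T_{M_0}$.

Both sides of (7) are epimorphic quotients of $\mathbb F\theta\otimes Y$, so we compare the conditions they impose, using Lemma 4.2.

- On each vertex of $\theta$, both require degeneracy outside $M_0$.
- On $\mathbb F\Box^1\otimes\mathbb F\zeta_a\otimes Y$, both require degeneracy at $(1,i,j)$ exactly when $(i+1,j)\notin M$.
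- The conditions at $(0,i,j)$ concern the ends of the cylinder, which factor through vertices. They are automatic for $i\ne0$. For $i=0$ they follow from the vertex conditions, because $M_0\subset M_1$.

All other conditions are automatic. This proves (7), compatibly with inclusions among the sets $M$.

Now let $k_1\ge1$, and let $N$ be $\bigcup_rA_r$, one of the $A_r$, or $\{0\}$. We have
$$T_N(\Sigma^{-k_1}\mathbb F\theta,Y)\simeq\Sigma^{-k_1}T_{N+k_1e_1}(\mathbb F\theta,Y),$$
and $M=N+k_1e_1$ satisfies $M_0\subset M_1$. The slice $M_0$ is $\{0\}$ for $N=\bigcup_rA_r$ and for $N=A_1$, and is empty otherwise. So the first arguments of $\Pi$ in (7) trivially form a fiber product diagram. The other arguments are shifts of the diagrams in the proposition for $k_1-1$. Since $\Pi$ preserves limits, we may reduce to $k_1=0$ without changing the other variables.

If all $k_r$ vanish, then $L\mathbb F\theta_r\simeq\mathbb F$, because $|\theta_r|\simeq*$. In this case the proposition follows from Lemmas 5.1 and 2.1.

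For $n=2$, reduce to $k_1=0$, exchange the variables by $(-)^{\rm op}$, and reduce again. This proves the proposition and Corollary 5.4 for $n=2$. The universal property in that corollary is symmetric in the two variables. It therefore gives a natural equivalence
$$X\circledast Y\simeq Y\circledast X.\tag{8}$$

For general $n$, associativity and (8) show that $T_n$ is equivalent to each of its permutations. By (6), the assertion of the proposition is then invariant under permuting the tuple. So we can move each variable in turn to the first position and reduce its $k_r$ to zero. ∎

*Proof of Theorem B.* The component of $T_n$ in the endomorphism operad is contractible. This is Corollary 5.4 for $n\ge2$, Lemma 2.2 for $n=1$, and (R1) for $n=0$. These components are closed under composition by Proposition 4.4, and under permutations by (8). By Remark 2.3, $\circledast$ extends uniquely to a symmetric monoidal structure.

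By Lemmas 2.1 and 5.1, $\infty\mathsf{Cat}\subset\mathcal C_{/\mathbb F}$ is a symmetric monoidal subcategory. Its unit is terminal, and its projections exhibit products. So it is cartesian [HA, §2.4.1], and $\Sigma^\infty_+$ is symmetric monoidal. For spectra every degeneracy condition is automatic, so $\circledast$ is the smash product on them. Part (2) is Corollary 5.4. ∎

## 6. Braided tensor products

The proof of Theorem C uses that the stabilization of $\mathcal C$ is $\mathsf{Sp}$ and that $\operatorname{Aut}(\mathrm{id}_{\mathcal C})\simeq*$. We will show that these facts force a certain map to be additive, and contradict this with a Postnikov invariant of the Picard spectrum $\mathrm{pic}$ of $\mathsf{Sp}$. Obstructions of this general kind are standard for strict Picard elements; compare [Law] and [Car]. We recall the classical computation that we need.

**Lemma 6.1.** *For an odd prime $\ell$, the composite $\mathrm{pic}\to H\mathbb Z\xrightarrow{\beta P^1}\Sigma^{2\ell-1}H\mathbb F_\ell$ is null.*

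*Proof.* Locally at $\ell$, the first positive homotopy group of $\mathrm{pic}$ is $\mathbb Z/\ell$, in degree $2\ell-2$. Its $k$-invariant is a multiple of $\beta P^1$, and we must show that the multiple is nonzero.

Otherwise there is a map of spectra $w\colon\mathrm{pic}\to\Sigma^{2\ell-2}H\mathbb F_\ell$ that detects this group. On each component, $w$ is a nonzero multiple of the first Wu class. As an infinite loop map, it vanishes on the $\ell$-th extended power of the point $\mathbb S[1]$.

Over $\mathrm B(\mathbb Z/\ell)$, that extended power is the spherical fibration of the real regular representation. With $t$ a generator of $H^2$, its first Wu class is
$$\sum_{a=1}^{(\ell-1)/2}(at)^{\ell-1}=\tfrac{\ell-1}{2}\,t^{\ell-1}\ne0.$$
This is a contradiction. ∎

*Proof of Theorem C.* Let $\odot$ be a biclosed $\mathbb E_2$-structure, and let $P$ be an invertible object with $\gamma P\simeq\mathbb S[p]$. We prove that $p=0$. This gives the first assertion, since an object that induces $\Sigma^p$ is such a $P$. The second assertion then follows from Lemma 2.4.

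*Step 1: a map out of $\mathbb{CP}^\infty$.* The automorphism space of the unit is a retract of $\operatorname{Aut}(\mathrm{id}_{\mathcal C})\simeq*$. So $\operatorname{Pic}(\mathcal C,\odot)$ is a discrete abelian group. The object $P$ and the functor $\gamma$ give a map
$$\phi\colon\mathbb{CP}^\infty\to\mathrm B^2\operatorname{Pic}(\mathcal C,\odot)\to K:=\mathrm B^2\operatorname{Pic}(\mathsf{Sp})=\Omega^{\infty-2}\mathrm{pic},$$
which is multiplication by $p$ on $\pi_2$.

*Step 2: additivity.* Let $\mathcal L$ denote the free loop space. For a large $3$-category $\mathbb B$, define
$$h_{\mathbb B}\colon\mathcal L(\mathbb B^{\le0})\to\widehat{\mathsf{Cat}},\qquad(u\colon x\simeq x)\mapsto\operatorname{Hom}_{\mathbb B(x,x)}(\mathrm{id}_x,u).$$
Apply this to $\mathrm B^2\gamma\colon\mathrm B^2\mathcal C\to\mathrm B^2\mathsf{Sp}$. Over the connected space $\mathcal L\mathbb{CP}^\infty$, we get a natural transformation from $h_{\mathrm B^2\mathcal C}$ to $h_{\mathrm B^2\mathsf{Sp}}\circ\mathcal L\phi$. Its components are equivalent to $\gamma$, so they exhibit the second functor as the stabilization of the first. Hence $h_{\mathrm B^2\mathsf{Sp}}\circ\mathcal L\phi$ factors through $\mathrm B\operatorname{Aut}(\mathcal C)$. This space is $1$-truncated by Lemma 2.2(2).

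The $3$-category $\mathrm B^2\mathsf{Sp}$ is symmetric monoidal, so $K$ acts on it by translation. The functor $h_{\mathrm B^2\mathsf{Sp}}$ is invariant under this action. It therefore factors through
$$\pi\colon\mathcal LK\to(\mathcal LK)_{hK}\simeq\Omega K,\qquad u\mapsto u-u(0).$$
The induced map on $\Omega K$ is the equivalence $\mathrm B\operatorname{Pic}(\mathsf{Sp})\simeq\mathrm B\operatorname{Aut}(\mathsf{Sp})$. So $\pi\circ\mathcal L\phi$ factors through a $1$-truncated space.

Put $Y=S^1\times S^1\times\mathbb{CP}^\infty$. Let $v\colon Y\to\mathbb{CP}^\infty$ be the projection, and let $e$ be the composite $Y\to S^1\wedge S^1\subset\mathbb{CP}^\infty$. Let $m$ be their product in $\mathbb{CP}^\infty$.

Compose the adjoint $S^1\times\mathbb{CP}^\infty\to\mathcal L\mathbb{CP}^\infty$ of $m$ with $\pi\circ\mathcal L\phi$. The result factors through the $1$-truncation $S^1$. So, up to homotopy, it does not depend on the coordinate in $\mathbb{CP}^\infty$. Taking adjoints again gives
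$$\phi m-\phi v=\phi e\qquad\text{in }\mathrm{pic}^2(Y).\tag{9}$$

*Step 3: the obstruction.* Let $M$ be the cofiber of
$$d=m-v-e\colon\Sigma^\infty Y\to\Sigma^\infty\mathbb{CP}^\infty$$
in ordinary spectra. By (9), $\phi$ extends to a map $M\to\Sigma^2\mathrm{pic}$. Let $z\in H^2(M;\mathbb Z)$ be the image of this extension. It restricts to $px$, where $x$ generates $H^2(\mathbb{CP}^\infty;\mathbb Z)$.

Let $\ell$ be an odd prime. By Lemma 6.1, $\beta P^1z=0$, so $P^1z$ lifts to $H^{2\ell}(M;\mathbb Z/\ell^2)$. The lift restricts to a class $ax^\ell$, with $a\equiv p\pmod\ell$, that is killed by $d^*$.

Put $y=e^*x$, the top class of the torus. Since $y^2=0$,
$$d^*(x^\ell)=(x+y)^\ell-x^\ell-y^\ell=\ell\,x^{\ell-1}y.$$
Thus $a\ell\equiv0\pmod{\ell^2}$, so $\ell$ divides $p$. This holds for every odd prime $\ell$, and therefore $p=0$. ∎
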